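\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\di}{\partial}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\al}{\alpha}
\newcommand{\ot}{\otimes}
\newcommand{\U}{{\rm U}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\HC}{HC}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}

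\begin{document}

\title{\Large\bf Row characters and generators of quantum $\Wc$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give closed formulas for free generators of the affine $\Wc$-algebras
$\Wc^k(\g,f)$. For the principal $\Wc$-algebras of types $B$, $C$ and $D$ we obtain
a quantum Miura transformation. It is a product of triangular matrices, each
involving one free field, and it provides free generators at every level.
For an arbitrary simple Lie algebra and an arbitrary nilpotent element we write
the generators as traces over the fundamental representations, and prove that
they freely generate at all but finitely many levels. In the classical limit both constructions
are related to the top degree components of Yangian characters, from which Molev and
Mukhin obtained generators of classical $\Wc$-algebras.
\end{abstract}

\tableofcontents

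\section{Introduction}\label{sec:int}

{\bf 1.1.}\quad
Let $\g$ be a simple Lie algebra over $\CC$ with dual Coxeter number $h^\vee$.
Quantum Drinfeld--Sokolov reduction attaches a vertex algebra $\Wc^k(\g,f)$ to
a nilpotent element $f\in\g$ and a level $k\in\CC$ \cite{FF1,KRW}. For principal $f$
it is denoted by $\Wc^k(\g)$. A family of elements {\it freely generates\/} a vertex
algebra if the ordered monomials in these elements and their derivatives, formed
with the normally ordered product, are a basis. The algebra $\Wc^k(\g,f)$ has free
generators indexed by a basis of the centralizer $\g^f$ \cite{dBT,KW}. The proof
finds them by solving a chain of cohomological equations and gives no formula
for the result.

For $\Wc^k(\mathfrak{sl}_n)$ there is a formula, the quantum Miura transformation
of Fateev and Lukyanov \cite{FL}. It is an old problem to find closed formulas in the
other cases. To our knowledge it has remained open even for the principal
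$\Wc$-algebras of the series $B_n$ and $C_n$.

In the classical limit, Molev and Mukhin \cite{MM} obtained generators of principal
$\Wc$-algebras of classical types as top degree components of alternating sums of
Yangian characters. For the characters attached to one-row diagrams, such a sum extracts
the leading coefficient in the length of the row. This coefficient is an integral
over a simplex, and it is also a matrix element of the solution of a linear
differential equation. Our solution of the quantum problem has parallels with these two
descriptions. Theorem~A involves a deformation of the measure, and Theorem~B
a deformation of the equation.

\medskip\noindent
{\bf 1.2.}\quad
First let $\g$ be of type $B_n$, $C_n$ or $D_n$. For $k\ne-h^\vee$ the Miura map embeds
$\Wc^k(\g)$ into the Heisenberg vertex algebra $\pi$ generated by currents
$\mu_1,\dots,\mu_n$ with
\[
\mu_i(z)\,\mu_j(w)\sim\frac{\ga\,\delta_{ij}}{(z-w)^2}.
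\]
Here $\ga=1/(k+h^\vee)$ in types $B$ and $D$, and $\ga=1/(2k+2h^\vee)$ in type $C$.
We identify $\pi$ with the ring of polynomials in the variables $\di^r\mu_i$,
$r\geqslant0$, and give $\di^r\mu_i$ weight $r+1$. Products below are taken in this
commutative ring. For a linear combination $\mu$ of the $\mu_i$ define
$\phi_\mu(x)$ and $A_p(\mu)$ by
\[
\phi_\mu(x)=\sum_{r\geqslant0}\di^r\mu\,\frac{x^{r+1}}{(r+1)!},\qquad
\exp\big(\phi_\mu(x)+\phi_\mu(-x)\big)=\sum_{p\geqslant0}A_p(\mu)\,x^{2p}.
\]
With $(x)_l=x(x+1)\dots(x+l-1)$, put
\[
a=1-\ga,\qquad [l]_c=(c+1/2)_l\,(c+a)_l .
\]
Let $M(\mu,c)$ be the lower triangular matrix, with rows and columns labelled by
$0,1,2,\dots$, whose entries are the differential operators
\begin{equation}\label{matrix}
M(\mu,c)_{d\,l}=\sum_{p+j+q=d-l}
\frac{[d]_{c+a}}{[d-p]_{c+a}}\;\frac{(a)_j}{j!}\;\frac{[l+q]_c}{[l]_c}\;
A_p(\mu)\,\big(\tfrac12\di-\mu\big)^{2j}A_q(-\mu).
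\end{equation}
The coefficients are polynomials in $a$ and $c$. Set $c_i=c_n+(n-i)\,a$, where
\[
c_n=\ga/2\ \text{ in type }B_n,\qquad c_n=-1/2\ \text{ in type }C_n,\qquad
c_n=-a\ \text{ in type }D_n,
\]
and define elements of weight $2d$ by
\begin{equation}\label{miura}
W_d=a^{-1}\big(M(\mu_1,c_1)\dots M(\mu_n,c_n)\big)_{d\,0}\,1,\qquad d\geqslant1.
\end{equation}
For example, $W_1=\sum_i\big(\mu_i^2+2(c_i+a)\,\di\mu_i\big)$. In type $D_n$ we also use
the known element $W'=(a\di+\mu_1)\dots(a\di+\mu_n)\,1$ of \cite{LF}.

\begin{thma}
The elements $W_d$ are polynomial in $\ga$. For every $k\ne-h^\vee$ they belong to
$\Wc^k(\g)$, and this algebra is freely generated by
\begin{align*}
&W_1,\dots,W_n&&\text{in types $B_n$ and $C_n$},\\
&W_1,\dots,W_{n-1},W'&&\text{in type $D_n$}.
\end{align*}
For $\ga=0$ the same families freely generate the classical $\Wc$-algebra of $\g$.
\end{thma}

The classical $\Wc$-algebra of $\g$ is the critical level $\Wc$-algebra of the
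Langlands dual of $\g$ \cite{FF2}. So the theorem covers every level.

\medskip\noindent
{\bf 1.3.}\quad
Now let $\g$ and $f$ be arbitrary, and put $\ka=k+h^\vee$. Include $f$ in an
$\mathfrak{sl}_2$-triple $(e,h,f)$ and let $\g=\bigoplus_j\g_j$ be the eigenspace
decomposition for $\frac12\ad h$. Choose a Cartan subalgebra $\h\ni h$ and simple roots for
which $h$ is dominant. Let $\{x_b\}$ and $\{x^b\}$ be dual bases of $\g$ for the
normalized invariant form $(\ ,\ )$. Write $x[r]=x\,t^r$, and identify the affine vertex algebra
$V^k(\g)$ with $\U\big(t^{-1}\g[t^{-1}]\big)$.

For a finite-dimensional $\g$-module $E$, let $\Omega=\sum_b\ad x_b\,\ad x^b$ be the
Casimir operator on $\End E$. Put
\[
J[r]=\sum_b x^b\ot x_b[r],\qquad R_s=\big(\tfrac12\Omega-\ka s\big)^{-1}.
\]
Define $U_s\in\End E\ot V^k(\g)$ by $U_0=1$ and
\begin{equation}\label{us}
U_s=\sum_{r_1+\dots+r_p=s}R_s\,J[-r_1]\,R_{s-r_1}\,J[-r_2]\dots R_{r_p}\,J[-r_p],
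\end{equation}
where the sum is over compositions of $s$, and each resolvent acts on the whole
product to its right.

Put $\chi(x)=(f,x)$. Let $\Fc$ be the vertex algebra of neutral fields $\Phi_x$, $x\in\g_{1/2}$, with
$\Phi_x(z)\,\Phi_y(w)\sim\chi([x,y])/(z-w)$. Choose bases $\{y_\beta\}$ and $\{y^\beta\}$
of $\g_{1/2}$ such that $\sum_\beta\chi([x,y_\beta])\,y^\beta=x$ for all $x\in\g_{1/2}$.
Let $E_i$ be the fundamental $\g$-modules, with highest weights $\omega_i$, and set
$m_i=\omega_i(h)$. For $u\in\g^f\cap\g_{-j}$ put
\[
\bar u=(\ad e)^{\lfloor j\rfloor}u,\qquad s_i=m_i+\lfloor j\rfloor+1,
\]
and define an element of $V^k(\g)\ot\Fc$ by
\begin{equation}\label{wu}
W_u=\sum_i\frac{\ka^{s_i}}{m_i!}\,\Big(\tr_{E_i}\big(e^{m_i}U_{s_i}\bar u\big)\ot1
-\sum_\beta\tr_{E_i}\big(e^{m_i}U_{s_i}y^\beta\bar u\big)\ot\Phi_{y_\beta}\Big).
\end{equation}
It is rational in $\ka$, with poles only at nonnegative rational numbers.

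\begin{thmb}
Away from its poles, $W_u$ is a cocycle of conformal weight $j+1$ in the
Drinfeld--Sokolov complex. Let $u$ run over a homogeneous basis of $\g^f$. Then for
all but finitely many $k$ the classes of the $W_u$ freely generate $\Wc^k(\g,f)$.
\end{thmb}

The excluded levels are the poles of \eqref{wu} and the zeros of the determinants
of the pairings $L_\ka$ of Sec.~\ref{subsec:top}. We do not locate these zeros. In this
respect Theorem~B is weaker than Theorem~A.

\medskip\noindent
{\bf 1.4.}\quad
Besides \cite{FL}, closed formulas are known for rectangular nilpotent elements in
type $A$ \cite{AM}, and for minimal nilpotent elements and generators of small weight
\cite{KW}. In type $D$, Lukyanov and Fateev \cite{LF} recover the generators from the
operator product of $W'$ with itself. Proch\'azka \cite{P} developed this into an
embedding of the even spin $\Wc_\infty$-algebra into $\Wc_{1+\infty}$. Individual
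algebras were computed in types $B_2$, $B_3$, $C_3$, $G_2$ \cite{IT} and $E_6$ \cite{KMST};
see \cite{IIK} for recent work in the last case. Much more is known for classical and
finite $\Wc$-algebras \cite{DKV1,DKV2}, and for the $(q,t)$-deformed algebras of classical
types \cite{FR}.

Several of our tools are borrowed. The integrals of Sec.~\ref{sec:ch} are of the
Dotsenko--Fateev kind \cite{DF}. Their normalizing constants are nested beta integrals,
as studied in \cite{MT}. Related integral operators appear in the work on Miura
operators in \cite{GR}. The series $\sum U_sz^s$ is, up to a power of $z$, the vacuum channel of the
product of two primary fields, and its recursion is the Knizhnik--Zamolodchikov equation
\cite{KZ,TK}. The use of extremal matrix elements as gauge invariants of classical reduction
goes back to \cite{BFO}, and their quantum corrections have been studied perturbatively
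under the name of Wilson lines \cite{BDHK}. What we add are the formulas \eqref{miura}
and \eqref{wu} and the proofs that they give free generators.

In Sec.~\ref{sec:ch} we write the top degree components of row characters as
integrals and deform the measure. Theorem~A is proved in Sec.~\ref{sec:scr} and
Theorem~B in Sec.~\ref{sec:gen}. In Sec.~\ref{sec:hc} we show that the Miura
images of the elements \eqref{wu} are given by a projection of Harish-Chandra type.

\section{Characters and ordered integrals}\label{sec:ch}

\subsection{Top degree components}

Let $\nu_1,\dots,\nu_N$ be linear combinations of the $\mu_i$. In the completion of $\pi$
by weight, put $\lambda_i(u)=\exp\big(\phi_{\nu_i}(u+1)-\phi_{\nu_i}(u)\big)$ and
\[
X_\ell=\sum_{1\leqslant i_1\leqslant\dots\leqslant i_\ell\leqslant N}
\lambda_{i_1}(0)\,\lambda_{i_2}(1)\dots\lambda_{i_\ell}(\ell-1).
\]
This is the form of the Yangian character of a row of length $\ell$. In the
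orthogonal types the middle letters are subject to a restriction \cite[Sec.~2]{MM}.
The next statement recasts the mechanism of \cite[Sec.~3]{MM}.

\begin{prop}\label{prop:top}
The weight $m$ component of $X_\ell$ is a polynomial in $\ell$ of degree at most $N+m-1$.
Its coefficient at $\ell^{N+m-1}$ is the coefficient of $z^{N+m-1}$ in
\begin{equation}\label{simplex}
\int_{0=t_0\leqslant t_1\leqslant\dots\leqslant t_N=z}
\exp\sum_{i=1}^N\big(\phi_{\nu_i}(t_i)-\phi_{\nu_i}(t_{i-1})\big)\,dt_1\dots dt_{N-1},
\end{equation}
and it equals
\[
\frac1{(N+m-1)!}\sum_{i_1\leqslant\dots\leqslant i_m}(\di+\nu_{i_1})\dots(\di+\nu_{i_m})\,1.
\]
\end{prop}

\begin{proof}
Encode a row by the numbers $t_i$ of its entries not exceeding $i$. Then $X_\ell$ is the
sum of the integrand of \eqref{simplex} over the integer points of the simplex with
$z=\ell$. The weight $m$ component of the integrand is a homogeneous polynomial of degree $m$
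in the $t_i$. This proves the first two claims.

The integral equals $y_N(z)$, where
\begin{equation}\label{ode}
y_i'=\phi_{\nu_i}'(z)\,y_i+y_{i-1},\qquad y_0=0,\qquad y_i(0)=\delta_{i1}.
\end{equation}
Differentiating $y_N$ repeatedly by means of \eqref{ode} gives the last formula.
\end{proof}

A difference of order $N+m-1$ in $\ell$ therefore removes all components of weight
less than $m$ and leaves a noncommutative complete symmetric function. For the letters
$-\mu_1,\dots,-\mu_n,\mu_n,\dots,\mu_1$, with or without a middle letter $0$, the
integration variables of \eqref{simplex} come in nested pairs, apart from one middle variable if $N$ is even.
We deform the measure one pair at a time.

\subsection{Deformation of the measure}

Let $z>w$ and $g(u)=(u-z)(u-w)$. For $a>0$ and $c\geqslant0$, denote by $\EE_c$ the average
over $w<t'<t<z$ with density proportional to
\[
|g(t)\,g(t')|^{a-1}\,(t-t')^{2c}.
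\]

\begin{lem}\label{lem:mom}
Let $z=1$, $w=-1$, $x=(t+t')/2$ and $y=(t-t')/2$. The averages of monomials of odd degree in $x$
vanish, and
\begin{equation}\label{mom}
\EE_c\big[x^{2j}y^{2l}\big]=(1/2)_j\,(a)_j\,\frac{[l]_c}{[j+l]_{c+a}}.
\end{equation}
If $c>1$ this also holds for $l=-1$, with $[-1]_c=\big((c-1/2)(c+a-1)\big)^{-1}$.
\end{lem}

\begin{proof}
The density is even in $x$. On the half $x>0$ put $t=\cos(\theta-\theta')$ and
$t'=\cos(\theta+\theta')$ with $0<\theta'<\theta<\pi/2$. In the variables
$p=\cos^2\theta$ and $q=\cos^2\theta'$ we have $x^2=pq$ and $y^2=(1-p)(1-q)$, and the measure is
proportional to
\[
(pq)^{-1/2}\big((1-p)(1-q)\big)^{c-1/2}\,|p-q|^{2a-1}\,dp\,dq.
\]
By Selberg's formula in two variables, the integral of $x^{2j}y^{2l}$ equals
\[
\frac{\Gamma(j+1/2)\,\Gamma(j+a)\,\Gamma(l+c+1/2)\,\Gamma(l+c+a)}
{\Gamma(j+l+c+a+1/2)\,\Gamma(j+l+c+2a)}
\]
times a factor independent of $j$ and $l$.
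\end{proof}

We use \eqref{mom} to define $\EE_c$ for generic complex $a$ and $c$. It takes
symmetric polynomials in $t,t'$ to symmetric polynomials in $z,w$ and preserves degrees.
For a symmetric series $G\in\pi[[t,t']]$ set
\[
\big(\Ic(\mu,c)\,G\big)(z,w)=\EE_c\Big[\exp\big(\phi_\mu(z)+\phi_\mu(w)-\phi_\mu(t)
-\phi_\mu(t')\big)\,G(t,t')\Big].
\]
Define $F_{n+1}=1$ and $F_i=\Ic(\mu_i,c_i)\,F_{i+1}$. For generic $\ga$ these series are
well defined, because none of the denominators $[d]_{c_i+a}$ vanishes identically in $\ga$.
In type $B_n$ at $\ga=0$ the measure is uniform on the simplex, and $F_1(z,0)$ is the
integral \eqref{simplex} with $N=2n+1$, divided by the volume.

\begin{prop}\label{prop:gf}
We have
\[
F_1(\zeta,-\zeta)=1+a\sum_{d\geqslant1}\frac{\zeta^{2d}}{[d]_{c_1+a}}\,W_d.
\]
\end{prop}

\begin{proof}
Let $a$ and $c$ be generic and let
\[
G(x+y,x-y)=\exp(x\di)\sum_l\frac{y^{2l}}{[l]_c}\,G_l,\qquad G_l\in\pi.
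\]
We have $\phi_\mu(x+y)-\phi_\mu(x)=\exp(x\di)\,\phi_\mu(y)$, and for $X\in\pi$
\[
\exp\big(-2\phi_\mu(x)\big)\exp(x\di)\,X=\sum_r\frac{x^r}{r!}\,(\di-2\mu)^rX.
\]
So for $(z,w)=(\zeta,-\zeta)$ the expression under $\EE_c$ in the definition of
$\Ic(\mu,c)\,G$ is
\[
\sum_{p,r,q,l}\zeta^{2p}\,\frac{x^r\,y^{2q+2l}}{r!\,[l]_c}\;
A_p(\mu)\,(\di-2\mu)^rA_q(-\mu)\,G_l.
\]
Apply \eqref{mom} and use $(1/2)_j/(2j)!=1/(4^jj!)$. The result is
\[
\sum_{d}\frac{\zeta^{2d}}{[d]_{c+a}}\sum_lM(\mu,c)_{d\,l}\,G_l.
\]
Translating $z$ and $w$ by $x$ amounts to applying $\exp(x\di)$. Hence $\Ic(\mu,c)\,G$ has the
same form as $G$, with $c$ replaced by $c+a$. Since $c_{i-1}=c_i+a$, the claim follows by
iteration, starting from $G_l=\delta_{l0}$.
\end{proof}

\section{Screening operators and the quantum Miura transformation}\label{sec:scr}

Identify the roots of $\g$ with linear combinations of the $\mu_i$ in the usual way.
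Put $(\mu_i|\mu_j)=\delta_{ij}$ and $\al^\vee=2\al/(\al|\al)$. For a simple root $\al$
the {\it screening operator\/} $Q_\al:\pi\to\pi$ is defined by
\[
Q_\al X=\Res_u\,\exp\big(\phi_{\al^\vee}(u)/\ga\big)\,X^{(u)}.
\]
Here $\Res_u$ is the coefficient of $u^{-1}$, and $X\mapsto X^{(u)}$ is the ring homomorphism with
\[
\phi_\nu(x)\mapsto\phi_\nu(x)+(\al^\vee|\nu)\log(1-x/u).
\]
Replacing $\al^\vee$ by $-\ga\al$ in both places defines the dual screening operator
$\widetilde Q_\al$. We use the following facts; see \cite{FF3}, \cite[Ch.~15]{FBZ} and \cite{A}.

\begin{enumerate}
\item[(i)] For generic $\ga$ the operators $Q_\al$ and $\widetilde Q_\al$ have the same kernel.
The Miura image of $\Wc^k(\g)$ is the intersection of these kernels over the simple roots.
\item[(ii)] The Miura map is injective for every $k$. The algebra $\Wc^k(\g)$ has free generators
which depend polynomially on $k$, and their weights are the degrees of the basic invariants
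of the Weyl group.
\item[(iii)] The classical $\Wc$-algebra is the joint kernel of the operators
$\lim_{\ga\to0}\widetilde Q_\al/\ga$. It has the same graded dimension as $\Wc^k(\g)$.
\end{enumerate}

The signs of the $\mu_i$ are opposite to those in \cite[Sec.~4]{MM}. The calculations below
are made for the coefficient of each monomial in the variables $\di^r\mu_i$. Such a coefficient is a
rational function of $u$ and of the integration variables, so $\Res_u$ is the sum of
its finite residues.

\subsection{The roots $\mu_i-\mu_{i+1}$}

\begin{lem}\label{lem:a}
Let $\al=\mu_i-\mu_{i+1}$ and let $G$ be a symmetric series not involving $\mu_i$ and
$\mu_{i+1}$. Then
\[
Q_\al\,\Ic(\mu_i,c+a)\,\Ic(\mu_{i+1},c)\,G=0
\]
identically in $c$ and $\ga$.
\end{lem}

\begin{proof}
By linearity let $G$ be a symmetric polynomial with constant coefficients. By rationality
we may assume $\ga<0$ and $c>0$. The double average is then an integral over
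$w<t'<s'<s<t<z$, where $s,s'$ are the variables of the inner average. The normalizing constant of that average
is proportional to $(t-t')^{2c+2-4\ga}$. So the density is proportional to
\[
D=|P(t)\,P(t')|^{-\ga}\,(t-t')^{2\ga}\,(s-s')^{2c},\qquad P(u)=(u-z)(u-w)(u-s)(u-s').
\]
The function being averaged is $\Ec\,G(s,s')$, where
\[
\Ec=\exp\big(\phi_{\mu_i}(z)+\phi_{\mu_i}(w)-\phi_\al(t)-\phi_\al(t')
-\phi_{\mu_{i+1}}(s)-\phi_{\mu_{i+1}}(s')\big).
\]
The operator $Q_\al$ multiplies $\Ec$ by
\[
\Res_u\frac{P(u)\exp\big(\phi_\al(u)/\ga\big)}{(u-t)^2(u-t')^2}=\di_tv+\di_{t'}v',
\qquad v=\frac{P(t)\exp\big(\phi_\al(t)/\ga\big)}{(t-t')^2},
\]
where $v'$ is obtained from $v$ by exchanging $t$ and $t'$. On the domain of integration both summands are
$O\big(1/(t-t')\big)$, so each is absolutely integrable against $D$.

As functions of $t$, the product $D\,\Ec$ and $v$ satisfy
$\di_t(D\,\Ec)=-\ga\,D\,\Ec\,\di_tv/v$. Hence
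\[
a\,D\,\Ec\,\di_tv=\di_t\big(D\,\Ec\,v\big).
\]
The function $D\,\Ec\,v$ vanishes at $t=s$ and $t=z$, so the integral of this term over $t$ is
zero. In the same way, the second term has zero integral over $t'\in(w,s')$.
\end{proof}

The operator $Q_\al$ is linear over the polynomials in currents orthogonal to $\al$.
It therefore commutes with $\Ic(\mu_j,c_j)$ for $j<i$. Thus $Q_\al F_1=0$ for
$\al=\mu_i-\mu_{i+1}$, $1\leqslant i<n$.

\subsection{The last simple root}

The value of $c_n$ is what makes the remaining screening operator annihilate $F_1$. In types $B$
and $C$ it suffices to check that it annihilates $F_n$. We write $\phi=\phi_{\mu_n}$.

\subsubsection{Series $B_n$}

Here $\al=\mu_n$ and $\al^\vee=2\mu_n$. Put
\[
\Ec=\exp\big(\phi(z)+\phi(w)-\phi(t)-\phi(t')\big),\qquad
H(u)=g(u)^2\exp\big(2\phi(u)/\ga\big).
\]
Then $Q_\al\,\Ic(\mu_n,c)\,1=\EE_c[\Ec S]$, where
\[
S=\Res_u\frac{H(u)}{(u-t)^2(u-t')^2}
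=\frac{H'(t)+H'(t')}{(t-t')^2}-2\,\frac{H(t)-H(t')}{(t-t')^3}.
\]
Let $\ga<0$ and $c>2$, and let $D$ be the density of $\EE_c$. We have
\[
\frac{\di_t(D\,\Ec)}{D\,\Ec}=-\frac{\ga}{2}\,\frac{H'(t)}{H(t)}+\frac{2c}{t-t'}.
\]
Integrate the sum of $\di_t\big(D\,\Ec\,H(t)/(t-t')^2\big)$ and its analogue for $t'$.
There are no boundary terms, and we get
\[
(1-\ga/2)\;\EE_c[\Ec S]+(2c-\ga)\;\EE_c\Big[\Ec\,\frac{H(t)-H(t')}{(t-t')^3}\Big]=0.
\]
The second average is computed by \eqref{mom} with $l\geqslant-1$. It is rational in $c$
and $\ga$, and it has no pole along $c=\ga/2$. Setting $c=\ga/2$ gives $Q_\al F_n=0$.

\subsubsection{Series $C_n$}

Here $\al=2\mu_n$ and $\al^\vee=\mu_n$. For $c=-1/2$ the moments \eqref{mom} vanish when
$l>0$, and they equal $(1/2)_j/(2a-1/2)_j$ when $l=0$. So for $\ga<0$ the functional
$\EE_{-1/2}$ is the average over the diagonal $t=t'$ with density proportional to
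$D=|g(t)|^{-2\ga}$. The operator $Q_\al$ multiplies
$\Ec=\exp\big(\phi(z)+\phi(w)-2\phi(t)\big)$ by $\di_tv$, where
$v=g(t)\exp\big(\phi(t)/\ga\big)$. We have
\[
(1-2\ga)\,D\,\Ec\,\di_tv=\di_t\big(D\,\Ec\,v\big),
\]
and $D\,\Ec\,v$ vanishes at $t=z$ and $t=w$. Hence $Q_\al F_n=0$.

\subsubsection{Series $D_n$}

Here $\al=\mu_{n-1}+\mu_n$. For $c=-a$ the moments \eqref{mom} vanish when $l>0$ and equal $1$
when $l=0$. So $\EE_{-a}$ is the half-sum of the evaluations at $t=t'=z$ and $t=t'=w$, and
\[
F_n(z,w)=\cosh\big(\phi(z)-\phi(w)\big).
\]
Therefore $F_1$ is invariant under $\mu_n\mapsto-\mu_n$. This substitution exchanges $Q_\al$
with the operator for $\mu_{n-1}-\mu_n$, so $Q_\al F_1=0$ by Lemma~\ref{lem:a}.

\subsection{Proof of Theorem A}

For $a=0$ only the terms with $j=0$ remain in \eqref{matrix}, and
\[
M(\mu,c)_{d\,l}=\frac{[d]_c}{[l]_c}\sum_{p+q=d-l}A_p(\mu)\,A_q(-\mu)=\delta_{d\,l}.
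\]
So the entry in \eqref{miura} is divisible by $a$, and $W_d$ is polynomial in $\ga$.

By Proposition~\ref{prop:gf} and the calculations above, all screening operators annihilate
$W_d$ for generic $\ga$. The same holds for $W'$ in type $D_n$ \cite{LF}. By (i), these
elements belong to $\Wc^k(\g)$ for generic $k$. By (ii), the weight components of $\Wc^k(\g)$ form
vector subbundles of those of $\pi$ over the set $\ga\ne0$. Hence the elements belong to
$\Wc^k(\g)$ for all $k\ne-h^\vee$. By (i) and (iii), their values at $\ga=0$ belong to the
classical $\Wc$-algebra.

Now discard all monomials which contain derivatives. Then \eqref{matrix} becomes
$\mu^{2j}(a)_j/j!$ with $j=d-l$, and $1+a\sum_dW_d\,x^d$ becomes
\[
\prod_{i=1}^n\big(1-x\mu_i^2\big)^{-a}=\exp\Big(a\sum_{d\geqslant1}\frac{p_d\,x^d}{d}\Big),
\qquad p_d=\sum_i\mu_i^{2d}.
\]
So the component of $W_d$ of highest polynomial degree is $p_d/d$ plus a polynomial in
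$a,p_1,\dots,p_{d-1}$. The corresponding component of $W'$ is $\mu_1\dots\mu_n$.

For every $\ga$, the highest components of the elements of each family in the theorem are thus algebraically
independent. By the Jacobian criterion they remain so when all their derivatives are adjoined.
The highest component of a normally ordered product is the product of the highest
components. Hence the ordered monomials in our elements and their derivatives are linearly
independent. They form a basis, by the graded dimension given in (ii) and (iii). \qed

\section{Generators for an arbitrary nilpotent element}\label{sec:gen}

\subsection{The quantum differential equation}

Put $U(z)=\sum_sU_sz^s$. Formula \eqref{us} is equivalent to the recursion
\begin{equation}\label{kz}
\big(\tfrac12\Omega-\ka s\big)\,U_s=\sum_{r=1}^sJ[-r]\,U_{s-r}.
\end{equation}
Without the term $\Omega$ this is a linear differential equation for $U(z)$, of which \eqref{ode} is a
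specialization. The extra term makes the solution covariant. In the next lemma $x[r]$ acts on
$V^k(\g)$, while $x$ multiplies in $\End E$.

\begin{lem}\label{lem:cov}
For $x\in\g$ and $r\geqslant0$ we have, as an identity of rational functions of $\ka$,
\begin{equation}\label{cov}
x[r]\,U(z)=-z^r\,x\,U(z)+\delta_{r0}\,U(z)\,x.
\end{equation}
\end{lem}

\begin{proof}
We may take $\ka$ irrational. On the degree $s$ component of $V^k(\g)$ the Sugawara formula reads
\begin{equation}\label{sug}
\ka s=\tfrac12\sum_bx_b[0]\,x^b[0]+\sum_{r>0}\sum_bx_b[-r]\,x^b[r].
\end{equation}
The eigenvalues of the Casimir operator on finite-dimensional modules are rational. So no
nonzero vector of positive degree is annihilated by $t\g[t]$.

Let $\langle v\rangle$ be the coefficient of the vacuum in $v\in V^k(\g)$. It follows that
the map $v\mapsto\big(p\mapsto\langle p\,v\rangle\big)$ from $V^k(\g)$ to the graded dual of
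$\U(t\g[t])$ is injective. It is bijective, since the graded dimensions agree. Hence there is
a unique series $U'(z)$ such that
\[
\big\langle x_1[r_1]\dots x_p[r_p]\,U'(z)\big\rangle=(-1)^p\,z^{r_1+\dots+r_p}\,x_p\dots x_1
\]
for all $x_i\in\g$ and $r_i>0$. By construction $U'(z)$ satisfies \eqref{cov} for $r>0$. It
satisfies \eqref{cov} for $r=0$ because the construction is $\g$-equivariant. Applying
\eqref{sug} to the coefficients of $U'(z)$ gives \eqref{kz}. Thus $U'(z)=U(z)$.
\end{proof}

\subsection{Cocycles}

We recall the complex of \cite{KRW}. It is $\Cc=V^k(\g)\ot\Fc\ot\Lambda$, where $\Lambda$ is
generated by odd fields $\psi_\sigma$ and $\psi^\sigma$, of ghost numbers $-1$ and $1$, indexed by a
homogeneous basis $\{u_\sigma\}$ of $\g_{>0}$. For $x\in\g_{>0}$ put
\[
K_x=x[-1]+\Phi_x+\chi(x),
\]
with $\Phi_x=0$ for $x\in\g_{\geqslant1}$. The differential $d$ is the zero mode of
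$\sum_\sigma K_{u_\sigma}\psi^\sigma$ plus a term cubic in the ghosts. In particular,
$d\psi_\sigma$ is the sum of $K_{u_\sigma}$ and a ghost bilinear. By definition,
$\Wc^k(\g,f)=H^0(\Cc,d)$. For $x\in\g_j$ the mode $x[-r]$ has conformal weight $r-j$, and the
neutral fields have weight $1/2$.

We will use the theorem of Kac and Wakimoto \cite[Theorem~4.1]{KW}: for every $k$, the algebra
$\Wc^k(\g,f)$ has a system of free generators in which exactly $\dim(\g^f\cap\g_{-j})$ have
weight $j+1$.

Let $u\in\g^f\cap\g_{-j}$ and put $\epsilon=j-\lfloor j\rfloor\in\{0,1/2\}$, so that
$\bar u\in\g_{-\epsilon}$. Grade $E_i$ by $h/2$. Its degrees range from $-m_i/2$ to $m_i/2$. Let $E_i^+$ be the
component of top degree. The operator $e^{m_i}$ maps the bottom component to $E_i^+$ and
kills all other components.

\begin{prop}\label{prop:coc}
The element $W_u$ is annihilated by $(K_x)_{(r)}$ for all $x\in\g_{>0}$ and $r\geqslant0$.
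It is a cocycle of conformal weight $j+1$.
\end{prop}

\begin{proof}
Fix $i$ and drop it from the notation. For $x\in\g_{>0}$ we have $e^mx=0$ in $\End E$. So by
\eqref{cov}, for any $B\in\End E$,
\[
x[r]\,\tr\big(e^mU_sB\big)=\delta_{r0}\,\tr\big(e^mU_s\,xB\big).
\]
The right hand side depends only on the restriction of $xB$ to $E^+$. This restriction is zero for
$B=y^\beta\bar u$. It is also zero for $B=\bar u$ and homogeneous $x$, unless $\epsilon=1/2$ and $x\in\g_{1/2}$.

If $\epsilon=0$, the second sum in \eqref{wu} vanishes, and the first claim follows. If
$\epsilon=1/2$, only the case $x\in\g_{1/2}$, $r=0$ remains. There $x[0]+(\Phi_x)_{(0)}$ takes the
bracket in \eqref{wu} to
\[
\tr\big(e^mU_s\,x\bar u\big)-\sum_\beta\chi([x,y_\beta])\,\tr\big(e^mU_s\,y^\beta\bar u\big)=0.
\]

For $X\in V^k(\g)\ot\Fc$ we have
\[
d(X\ot1)=\sum_\sigma\sum_{r\geqslant0}(K_{u_\sigma})_{(r)}X\ot\psi^\sigma_{(-r-1)}1.
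\]
So $W_u$ is a cocycle. By \eqref{cov}, the vector $\tr(e^mU_s\bar u)$ has eigenvalue
$m-\epsilon$ for $h[0]/2$. Its conformal weight is therefore $s-m+\epsilon=j+1$, and the terms
with neutral fields have the same weight.
\end{proof}

\subsection{Top degree components and proof of Theorem B}\label{subsec:top}

For a vertex algebra $V$, let $\overline V$ be its quotient by the span of all
elements $v_{(-2)}v'$. The algebra $\overline\Cc$ is the free supercommutative algebra on the generating
fields. Define a homomorphism $\varpi:\overline\Cc\to\CC[\g^e]$ by sending the ghosts and the
neutral fields to zero and setting
\[
\varpi(x[-1])(q)=-(x,f+q),\qquad q\in\g^e.
\]
Since $\g^e\subset\g_{\geqslant0}$, it annihilates all $K_x$. Hence it annihilates the image of
$d$, and it induces a homomorphism
\[
\varpi:\overline{\Wc^k(\g,f)}\to\CC[\g^e].
\]
This map is graded if the coordinates on $\g^e\cap\g_j$ are given weight $j+1$.

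Write $q=\sum_jq_j$ with $q_j\in\g^e\cap\g_j$. By homogeneity,
\begin{equation}\label{lin}
\varpi(W_u)(q)=L_\ka(u,q_j)+\big(\text{a polynomial in the }q_{j'}\text{ with }j'<j\big),
\end{equation}
where $L_\ka$ is a bilinear pairing between $\g^f\cap\g_{-j}$ and $\g^e\cap\g_j$ which is
rational in $\ka$.

\begin{lem}\label{lem:lim}
As $\ka\to\infty$, the pairing $L_\ka$ tends to
\begin{equation}\label{linf}
L_\infty(u,q)=\frac{\lceil j\rceil!}{(2j+1)!}\,\sum_i
\tr_{E_i^+}\Big(\big((-\ad f)^{\lfloor j\rfloor}q\big)\,\bar u\Big).
\end{equation}
\end{lem}

\begin{proof}
Only the composition $(1,\dots,1)$ in \eqref{us} survives under $\varpi$. This gives
\[
\ka^s\varpi(U_s)=\Big(s-\frac{\Omega}{2\ka}\Big)^{-1}(f+q)\dots
\Big(1-\frac{\Omega}{2\ka}\Big)^{-1}(f+q),
\]
which tends to $(f+q)^s/s!$. Take $q\in\g^e\cap\g_j$. For degree reasons, the part of
$\tr\big(e^{m_i}(f+q)^s\bar u\big)$ linear in $q$ vanishes unless $s=s_i$. So we may
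replace $(f+q)^{s_i}/s_i!$ by $\exp(f+q)$. The part of the latter which is linear in $q$ is
\[
\exp(f)\,Y,\qquad Y=\int_0^1\exp(-\theta\ad f)\,q\;d\theta.
\]

Write $\exp(f)=\exp(e)\,\dot w\,\exp(e)$, where $\dot w$ represents the reflection of
$\mathfrak{sl}_2$. We have $e^{m_i}\exp(e)=e^{m_i}$, and $e^{m_i}\dot w/m_i!$ is the graded projection
onto $E_i^+$. Also, $e\,\bar u$ is zero on $E_i^+$. It follows that
\[
\frac1{m_i!}\,\tr_{E_i}\big(e^{m_i}\exp(f)\,Y\bar u\big)=\tr_{E_i^+}\big(Y'\bar u\big),
\]
where $Y'$ is the component of $\exp(\ad e)\,Y$ in $\g_\epsilon$.

Realize the $\mathfrak{sl}_2$-module generated by $q$ in binary forms, with
$q=\xi^{2j}$, $e=\xi\di_\eta$ and $f=\eta\di_\xi$. Then
\[
\exp(\ad e)\,Y=\int_0^1\big((1-\theta)\,\xi-\theta\,\eta\big)^{2j}d\theta.
\]
By the beta integral, the coefficient of $\xi^{\lceil j\rceil}\eta^{\lfloor j\rfloor}$ is
$(-1)^{\lfloor j\rfloor}/(2j+1)$. On the other hand, $(\ad f)^{\lfloor j\rfloor}q$ is this monomial
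multiplied by $(2j)!/\lceil j\rceil!$. This proves \eqref{linf}.
\end{proof}

\begin{lem}\label{lem:nondeg}
The pairing $L_\infty$ is nondegenerate.
\end{lem}

\begin{proof}
We first show that a nonzero element of $\g_{-\epsilon}$ cannot annihilate all the $E_i^+$.
The elements which do form a $\g_0$-submodule, so they are spanned by root vectors and elements of
$\h$. Neither a nonzero element of $\h$ nor a negative root vector annihilates the highest
vectors of all the $E_i$. A positive root vector can occur only if $\epsilon=0$. In that case its
bracket with the opposite root vector would be a nonzero element of $\h$ in the submodule. So the
submodule is zero.

Choose a compact real form of $\g$ whose anti-involution $x\mapsto x^*$ satisfies $e^*=f$.
Equip the $E_i$ with Hermitian inner products for which $x^*$ is adjoint to $x$. If
$0\ne u\in\g^f\cap\g_{-j}$, then $u^*\in\g^e\cap\g_j$, $\bar u\ne0$ and
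$(-\ad f)^{\lfloor j\rfloor}u^*=\bar u^*$. So $L_\infty(u,u^*)$ is a positive multiple of
$\sum_i\tr_{E_i^+}(\bar u^*\bar u)$. This sum is positive by the first paragraph.
\end{proof}

We can now finish the proof of Theorem~B. By the two lemmas, all the pairings $L_\ka$ are defined and
nondegenerate outside a finite set of levels. Fix $k$ outside this set and away from the poles of the $W_u$.
By \eqref{lin}, the polynomials $\varpi(W_u)$ generate $\CC[\g^e]$, so $\varpi$ is
surjective.

By the Kac--Wakimoto theorem, $\overline{\Wc^k(\g,f)}$ is a quotient of a polynomial ring with
the same Hilbert series as $\CC[\g^e]$. Hence $\varpi$ is an isomorphism, and the images of the
$W_u$ generate $\overline{\Wc^k(\g,f)}$. For a positively graded vertex algebra this implies that
the ordered monomials in the $W_u$ and their derivatives span the algebra \cite{Li}. These
monomials have the same weights as those of the Kac--Wakimoto basis, so they form a basis. \qed

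\section{Harish-Chandra images}\label{sec:hc}
\label{sec:last}

The cocycles \eqref{wu} contain no ghosts. Let $Z^k$ be the vertex subalgebra of
$V^k(\g)\ot\Fc$ formed by the elements which commute with all the fields $K_x$, $x\in\g_{>0}$.
Proposition~\ref{prop:coc} and Theorem~B have the following consequence.

\begin{cor}
For all but finitely many $k$, the natural homomorphism $Z^k\to\Wc^k(\g,f)$ is surjective. If $f$
is even, then at these levels $\Wc^k(\g,f)$ is a quotient of the subalgebra of
$\g_{>0}[t]$-invariants in $V^k(\g)$. \qed
\end{cor}

It remains to bring the generators to their usual form. Kac and Wakimoto \cite{KW} show that each
class has a unique representative in the subalgebra generated by the neutral fields and the
currents $\widehat x$, $x\in\g_{\leqslant0}$. Here $\widehat x$ is $x[-1]$ corrected by a ghost
bilinear. The rule $\widehat x_{(-r)}\mapsto x[-r]$ identifies this subalgebra with the space
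\begin{equation}\label{kwspace}
\U\big(t^{-1}\g_{\leqslant0}[t^{-1}]\big)\ot\Fc.
\end{equation}
The Miura map is induced by the projection $\g_{\leqslant0}\to\g_0$.

By the Poincar\'e--Birkhoff--Witt theorem, $V^k(\g)\ot\Fc$ is the direct sum of \eqref{kwspace}
and the span of the images of the operators $(K_x)_{(-r)}$ with $x\in\g_{>0}$ and $r\geqslant1$.
Let $\HC$ be the projection onto the first summand. To compute it, one moves each factor $x[-r]$ with
$x\in\g_{>0}$ to the left and replaces it by $-(\Phi_x)_{(-r)}-\delta_{r1}\,\chi(x)$.

\begin{prop}
The Kac--Wakimoto representative of the class of $W_u$ is $\HC(W_u)$. The Miura image of this class is obtained from
$\HC(W_u)$ by setting $x[-r]=0$ for all $x\in\g_{<0}$.
\end{prop}

\begin{proof}
Grade $\Lambda$ so that $\psi_\sigma$ has degree $1$ and $\psi^\sigma$ has degree $0$. The
ghost number zero part of $\Cc$ is the direct sum of $V^k(\g)\ot\Fc$ and the span $\Nc$ of
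the states of positive degree in $\Lambda$. Extend $\HC$ by zero on $\Nc$. For $r\geqslant1$, the mode
$(-r)$ of a ghost bilinear takes states of ghost number zero into $\Nc$. So
$\widehat x_{(-r)}$ acts as $x[-r]$ modulo $\Nc$, and on the Kac--Wakimoto subalgebra $\HC$ is the
identification with \eqref{kwspace}.

A state of ghost number $-1$ is a sum of terms $(\psi_\sigma)_{(-r)}v$ with $r\geqslant1$. For such a term,
\[
d\big((\psi_\sigma)_{(-r)}v\big)=(d\psi_\sigma)_{(-r)}v-(\psi_\sigma)_{(-r)}\,dv
\equiv(K_{u_\sigma})_{(-r)}v\pmod\Nc.
\]
Hence $\HC$ annihilates the coboundaries. It therefore takes the same value on $W_u$ and on the
Kac--Wakimoto representative of its class.
\end{proof}

For principal $f$ this expresses the free field generators of $\Wc^k(\g)$, in all types and for all but finitely many
$k$, as the images of the traces \eqref{wu} under a projection
$\U\big(t^{-1}\g[t^{-1}]\big)\to\U\big(t^{-1}\h[t^{-1}]\big)$.

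\end{document}
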